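# Critical pressure bounds imply critical velocity bounds for the three-dimensional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker proved that if the pressure is bounded by $M^2$ in $L^\infty_tL^{3/2,\infty}_x$, then the velocity belongs to $L^\infty_tL^{2+c/M}_x$ up to the first blow-up time. Under the same hypothesis we bound the velocity in the critical space $L^\infty_tL^{3,\infty}_x$, polynomially in $M$. We deduce the endpoint regularity criterion $p\in L^\infty_tL^{3/2}_x$ without any smallness assumption, together with explicit blow-up rates for the pressure. We also show that a solution bounded by $N$ in $L^{3,\infty}$ along a sequence of times tending to the blow-up time has at most $CN^3$ singular points.

## 1. Introduction

We consider the Navier–Stokes equations in $\mathbb R^3$,
$$\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0,\qquad p=\mathcal R_i\mathcal R_j(v_iv_j),$$
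where the $\mathcal R_i$ are the Riesz transforms. A solution is *classical* on a time interval $I$ if $v\in C^\infty(I;H^k)$ for every $k$.

Throughout, $T<\infty$ and $v$ is a Leray–Hopf solution with datum $v_0\in L^2$ that is classical on $(0,T)$. This includes the setting of [1]. We say that $v$ *blows up at $T$* if $\|v(t)\|_\infty$ is unbounded as $t\uparrow T$. The singular set $\Sigma$ consists of the points $x$ such that $v$ is unbounded on $B(x,r)\times(T-r^2,T)$ for every small $r>0$.

Our main hypothesis is the scale-invariant bound
$$\|p(t)\|_{L^{3/2,\infty}}\le M^2\qquad(0<t<T).\tag{P}$$

### Previous results

**Higher integrability.** Barker [1, Theorem 1] proved that (P), for large $M$, implies
$$v\in L^\infty(t_1,T;L^q),\qquad \nabla|v|^{q/2}\in L^2(\mathbb R^3\times(t_1,T)),\qquad q=2+\frac cM,\tag{1.1}$$
for every $t_1\in(0,T)$. He also obtained $\nabla v\in L^{2+c/N}_{t,x}$ under the Type I bound $\|v\|_{L^\infty_tL^{3,\infty}_x}\le N$. The Type I bound implies (P) by the Calderón–Zygmund theorem. To my knowledge, neither the converse nor an exponent $q>2$ independent of $M$ was known.

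**Pressure criteria.** Berselli and Galdi [5] proved regularity when $p\in L^a_tL^b_x$ with $2/a+3/b=2$ and $b>3/2$. See [15] for Lorentz-space versions. At the endpoint $L^\infty_tL^{3/2}_x$, the results I know require smallness [7] or a uniform integrability condition on $|p|^{3/2}$ [10]. Seregin and Šverák [18] proved regularity when $p\ge-g$, assuming boundedness and left continuity in time of the local integrals $\int g(x,t)|x-x_0|^{-1}dx$. A bound in $L^{3/2}$ does not control these integrals. For the velocity, the endpoint $L^\infty_tL^3_x$ is due to Escauriaza, Seregin and Šverák [11], and it was quantified by Tao [19].

**Singular points.** Under the Type I bound, $\Sigma$ is finite [9, 17], with a doubly exponential bound in [2]. Suppose only that $\|v(t_n)\|_{L^{3,\infty}}\le N$ for some $t_n\uparrow T$. Barker [1, Theorem 2] proved $\#\Sigma\le CN^{20}$. He remarked that the exponent can be lowered to $18+\varepsilon$, and to $6+\varepsilon$ if the bound holds at all times. Popkin [16, Theorem B] obtained $C_qN^{6q-9}$ for bounds in $\dot B^{-1+3/q}_{q,\infty}$, $q>3$. By embedding, this gives the exponent $9+\varepsilon$ for $L^{3,\infty}$.

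### New results

The letters $C,c$ denote positive universal constants.

**Theorem 1.** *Assume (P) for some $M>0$. Then for $0<t_1\le t<T$,*
$$\|v(t)\|_{L^{3,\infty}}\le\max\big\{2\|v(t_1)\|_{L^{3,\infty}},\ CM^4\big\}.\tag{1.2}$$
*In particular, $v\in L^\infty(t_1,T;L^q)$ for every $q\in[2,3)$. Moreover,*
$$\limsup_{\lambda\to\infty}\ \sup_{t_1\le t<T}\ \lambda\,\big|\{|v(t)|>\lambda\}\big|^{1/3}\le CM^4.\tag{1.3}$$

Thus, near $T$, the pressure bound (P) is equivalent to the Type I bound on the velocity. The space in (1.2) is optimal in the Lorentz scale, since a solution that blows up cannot stay bounded in $L^{3,r}$ for any $r<\infty$ [11, 14]. Theorem 1 also yields $\nabla v\in L^{2+c/M}_{t,x}$ under (P) alone (Corollary 5).

Write $p_\pm=\max(\pm p,0)$.

**Theorem 2.** *Let $1\le s<\infty$.*

*(a) If $p\in L^\infty(0,T;L^{3/2,s})$, then $v$ does not blow up at $T$. In particular this holds if $p\in L^\infty(0,T;L^{3/2})$.*

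*(b) Let $t\in(0,T)$ and $M\ge2$. If the bound in (P) holds on $(0,t]$ and $\|v_0\|_2\le Mt^{1/4}$, then*
$$\log\big(\sqrt t\,\|v(t)\|_\infty\big)\le\exp\big(s\,e^{M^C}\big)\Big(1+\|p_-(t)\|_{L^{3/2,s}}^s\Big).$$

*(c) If $v$ blows up at $T$, then*
$$\limsup_{t\uparrow T}\frac{\|p(t)\|_{L^{3/2,s}}}{\big(\log\log\log\frac1{T-t}\big)^c}=\infty.$$
*If in addition (P) holds, then*
$$\liminf_{t\uparrow T}\frac{\|p_-(t)\|^s_{L^{3/2,s}}}{\log\frac1{T-t}}>0.$$

**Theorem 3.** *If $N:=\liminf_{t\uparrow T}\|v(t)\|_{L^{3,\infty}}<\infty$, then $\#\Sigma\le CN^3$. If (P) holds, then $\#\Sigma\le CM^{12}$.*

The exponent $3$ is the natural one, since $m$ widely separated copies of a fixed profile have $L^{3,\infty}$ norm of order $m^{1/3}$. I do not claim that the exponents $4$ and $12$ are optimal. The exponent in the gradient assertion of (1.1) is not improved, and Type I blow-up is not excluded.

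Theorem 1 is proved by estimating the energy above each level $\lambda$, rather than an $L^q$ norm. These truncated energies come from De Giorgi's method, as applied to the Navier–Stokes equations by Vasseur [20]. The new step is to truncate the pressure as well, at a level of about $(M\lambda)^2$. The part above that level is absorbed by the dissipation, however large $M$ is.

Theorem 2 also needs a fixed-time inequality (Proposition 6), which is built on the identity used by Seregin and Šverák [18].

## 2. Notation and quoted results

Let $f^*$ be the decreasing rearrangement of $|f|$, and put $\|f\|_{r,s}=\|z^{1/r}f^*(z)\|_{L^s(dz/z)}$. Let $\mu$ be the measure $d\lambda/\lambda$ on $(0,\infty)$. Define
$$W_u(\lambda)=\lambda^3\,|\{|u|>\lambda\}|.$$
Then $\|u\|_{3,\infty}^3=\sup W_u$ and $\|u\|_{3,3m}^{3m}=3\int W_u^m\,d\mu$. Hypothesis (P) says that $|\{|p(t)|>a\}|\le M^3a^{-3/2}$ for all $a>0$.

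A vector field $u$ is *admissible* if it is divergence-free and lies in $H^k(\mathbb R^3)$ for every $k$. Its pressure is $\pi=\mathcal R_i\mathcal R_j(u_iu_j)$.

Besides standard harmonic analysis, we use the following results. None is needed for Theorem 1.

**(F1)** (Leray [13].) If $v$ blows up at $T$, then $\|v(t)\|_\infty\ge c(T-t)^{-1/2}$.

**(F2)** (Phuc [14].) If $v\in L^\infty(t_1,T;L^{3,r})$ for some $t_1<T$ and $r<\infty$, then $v$ does not blow up at $T$.

**(F3)** (Barker–Prange [2, Proposition 2.1], restated in [3, Result B].) If $u$ is classical on $[\frac12,1]$ and $\sup_t\|u(t)\|_{3,\infty}\le A$ with $A\ge2$, then
$$\log\|u(1)\|_\infty\le\exp\exp(A^C)\,\big(1+\|u(1)\|_3^3\big).$$
The cited statement bounds $u$ near one point in terms of the $L^3$ norm on a ball at the final time. Translation and rescaling give the form above.

**(F4)** (Caffarelli–Kohn–Nirenberg [6], in the form stated in [1, Proposition 3].) There is a universal $\varepsilon_*>0$ with the following property. A suitable weak solution $(u,\pi)$ in a backward parabolic cylinder $Q_r$ with $r^{-2}\iint_{Q_r}(|u|^3+|\pi|^{3/2})\le\varepsilon_*$ is bounded in $Q_{r/2}$.

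## 3. Proof of Theorem 1

For an admissible $u$ and $\lambda>0$, set
$$u^\sharp=\Big(1-\frac\lambda{|u|}\Big)_+u,\qquad u^\flat=u-u^\sharp,\qquad E_\lambda=\int(|u|-\lambda)_+^2.$$
The field $u^\sharp$ is Lipschitz with compact support. We have $|u^\flat|\le\lambda$ and
$$\operatorname{div}u^\sharp=-\operatorname{div}u^\flat=\lambda\,\frac{u\cdot\nabla|u|}{|u|^2}\,\mathbf 1_{\{|u|>\lambda\}}.$$
The dissipation above level $\lambda$ is
$$D_\lambda=\int\nabla u:\nabla u^\sharp=\int_{\{|u|>\lambda\}}\Big[\Big(1-\frac\lambda{|u|}\Big)|\nabla u|^2+\frac\lambda{|u|}\big|\nabla|u|\big|^2\Big].$$
Using $|\nabla|u||\le|\nabla u|$ and Sobolev's inequality, we obtain
$$\|\operatorname{div}u^\sharp\|_2^2\le D_\lambda,\qquad \|(|u|-\lambda)_+\|_6^2\le CD_\lambda,\qquad\int_{\{|u|>2\lambda\}}|\nabla u|^2\le2D_\lambda.\tag{3.1}$$
Finally, define $K_\lambda\ge0$ by
$$K_\lambda^3:=\lambda^{-9}\int_{\{|u|\le3\lambda\}}|u|^{12}\le12\,\lambda^{-9}\int_0^{3\lambda}\sigma^8W_u(\sigma)\,d\sigma.\tag{3.2}$$

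**Lemma 4.** *If $u$ is admissible and $\|\pi\|_{3/2,\infty}\le M^2$, then for every $\lambda>0$,*
$$\Big|\int\pi\operatorname{div}u^\sharp\Big|\le\frac12D_\lambda+C\lambda\big(M^4+M^{8/3}K_\lambda^{1/3}\big).$$

*Proof.* Replacing $u$ by $\lambda^{-1}u(\cdot/\lambda)$, we may assume $\lambda=1$. Write $D=D_1$ and $K=K_1$.

*Step 1: splitting the pressure.* Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,2]$ and $1$ on $[3,\infty)$. Put
$$H=\chi(|u|)\,u\otimes u,\qquad \pi_h=\mathcal R_i\mathcal R_jH_{ij},\qquad\pi_l=\pi-\pi_h.$$
Then $H\in C_c^\infty$ and $|\nabla H|\le C(|u|-1)_+|\nabla u|\mathbf 1_{\{|u|>2\}}$. The Calderón–Zygmund theorem, Hölder's inequality and (3.1) give
$$\|\nabla\pi_h\|_{3/2}\le CD,\qquad\|\pi_l\|_6^6\le CK^3.\tag{3.3}$$

Let $L=C_*M+(K/M)^{1/3}$, where the universal constant $C_*$ is chosen in Step 2. Then $K\le ML^3$. Let
$$F=\{|\pi|>L^2\}\cup\{|\pi_l|>L^2\}.$$
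By the hypothesis and Chebyshev's inequality,
$$|F|\le M^3L^{-3}+CK^3L^{-12}\le CM^3L^{-3},\tag{3.4}$$
with $C$ independent of $C_*$. Define
$$\theta=\operatorname{sgn}(\pi_h)\,\big(|\pi_h|-2L^2\big)_+.$$
This function is Lipschitz with compact support. Since $\{|\pi_h|>2L^2\}\subset F$, it vanishes outside $F$, and $|\nabla\theta|\le|\nabla\pi_h|\mathbf 1_F$ almost everywhere.

*Step 2: the contribution of $\theta$.* We integrate by parts against the bounded field $u^\flat$. By (3.3) and (3.4),
$$\Big|\int\theta\operatorname{div}u^\sharp\Big|=\Big|\int\nabla\theta\cdot u^\flat\Big|\le|F|^{1/3}\|\nabla\pi_h\|_{3/2}\le\frac{CM}LD\le\frac14D,$$
provided $C_*$ is large enough.

*Step 3: the remainder.* Outside $F$ we have $\pi-\theta=\pi$ and $|\pi|\le L^2$. On $F$ we have $|\pi-\theta|\le|\pi_l|+2L^2$. Hence
$$\|\pi-\theta\|_2^2\le\int_0^{L^2}2a\,M^3a^{-3/2}\,da+2|F|^{2/3}\|\pi_l\|_6^2+8L^4|F|\le CM^3L.$$
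Here we used (3.4) and $\|\pi_l\|_6^2\le CK\le CML^3$. By (3.1),
$$\Big|\int(\pi-\theta)\operatorname{div}u^\sharp\Big|\le\frac14D+CM^3L.$$
Adding Steps 2 and 3 and substituting the value of $L$ proves the lemma. ∎

*Proof of Theorem 1.* Apply the definitions above to $u=v(t)$. The function $z\mapsto\frac12(|z|-\lambda)_+^2$ on $\mathbb R^3$ has the Lipschitz gradient $z^\sharp$, so we may test the equation with $v^\sharp$. The transport term is $\int v\cdot\nabla\frac12(|v|-\lambda)_+^2=0$. Therefore
$$\tfrac12E_\lambda'+D_\lambda=\int p\operatorname{div}v^\sharp.$$
Lemma 4 gives
$$E_\lambda'+D_\lambda\le C\lambda\big(M^4+M^{8/3}K_\lambda^{1/3}\big).\tag{3.5}$$

Fix $t_2\in(t_1,T)$ and $\lambda,Z>0$, and suppose that
$$W_{v(t)}(\lambda)\le Z^3\quad\text{and}\quad K_\lambda(t)\le CZ\qquad\text{for all }t\in[t_1,t_2].\tag{3.6}$$
By Hölder's inequality and (3.1),
$$E_\lambda\le|\{|v|>\lambda\}|^{2/3}\,\|(|v|-\lambda)_+\|_6^2\le CZ^2\lambda^{-2}D_\lambda.$$
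Thus (3.5) implies
$$E_\lambda'+c\lambda^2Z^{-2}E_\lambda\le C\lambda\big(M^4+M^{8/3}Z^{1/3}\big).$$
We integrate this differential inequality and use $E_\lambda\ge\lambda^2|\{|v|>2\lambda\}|$. For $t\in[t_1,t_2]$ this yields
$$W_{v(t)}(2\lambda)\le8\lambda E_\lambda(t)\le\max\Big\{8\lambda E_\lambda(t_1),\ CZ^2\big(M^4+M^{8/3}Z^{1/3}\big)\Big\}.\tag{3.7}$$

To prove (1.2), let $X=\sup_{[t_1,t_2]}\|v(t)\|_{3,\infty}$ and $X_1=\|v(t_1)\|_{3,\infty}$. The number $X$ is finite because $v$ is classical, and we may assume $X>0$. By (3.2), condition (3.6) holds with $Z=X$ for every $\lambda$. Also
$$E_\lambda(t_1)\le\int_\lambda^\infty2(\sigma-\lambda)X_1^3\sigma^{-3}\,d\sigma=\frac{X_1^3}\lambda.$$
Taking the supremum over $t$ and $\lambda$ in (3.7) gives
$$X^3\le\max\big\{8X_1^3,\ CX^2(M^4+M^{8/3}X^{1/3})\big\}.$$
So either $X\le2X_1$, or $X\le C(M^4+M^{8/3}X^{1/3})$. In the second case Young's inequality gives $X\le CM^4$. This proves (1.2), and the pressure bound was used only on $[t_1,t_2]$. The $L^q$ bounds follow by interpolation with the energy.

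Now let $X_\infty$ be the left side of (1.3). It is finite by (1.2). Fix $Z>X_\infty$, and choose $\Lambda$ so that $W_{v(t)}(\sigma)\le Z^3$ for all $\sigma\ge\Lambda$ and $t\in[t_1,T)$.

By (1.2), the range $\sigma<\Lambda$ contributes $O(\lambda^{-9})$ to (3.2), uniformly in $t$. Hence (3.6) holds for all large $\lambda$, uniformly in $t_2$. Moreover $E_\lambda(t_1)=0$ for $\lambda\ge\|v(t_1)\|_\infty$. Therefore (3.7) gives
$$X_\infty^3\le CZ^2\big(M^4+M^{8/3}Z^{1/3}\big).$$
Letting $Z\downarrow X_\infty$ and using Young's inequality proves (1.3). ∎

**Corollary 5.** *If (P) holds with $M$ large, then $v\in L^{4+c/M}$ and $\nabla v\in L^{2+c/(2M)}$ on $\mathbb R^3\times(t_1,T)$, for every $t_1\in(0,T)$.*

*Proof.* Let $q=2+c/M$ be as in (1.1). By (1.1) and Sobolev's inequality, $v\in L^q(t_1,T;L^{3q})$. The interpolation inequality
$$\|v\|_{q+2}^{q+2}\le C\|v\|_{3,\infty}^2\|v\|_{3q}^q$$
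and Theorem 1 give $v\in L^{q+2}_{t,x}$. With $\mathbb P$ the Leray projector, Duhamel's formula reads
$$v(t)=e^{(t-t_1)\Delta}v(t_1)-\int_{t_1}^te^{(t-\sigma)\Delta}\,\mathbb P\operatorname{div}(v\otimes v)(\sigma)\,d\sigma.\tag{3.8}$$
Since $v(t_1)$ is admissible, maximal regularity for the heat equation gives $\nabla v\in L^{(q+2)/2}_{t,x}$. ∎

## 4. A fixed-time inequality

Fix a standard mollifier $\eta\in C_c^\infty(B_1)$ and put $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. The next proposition bounds the logarithmic measure of the set of levels at which $u$ has critical size, in terms of the negative part of its pressure.

**Proposition 6.** *Let $u$ be admissible and let $Y\ge2$. Assume that*
$$\|u\|_{3,\infty}\le Y\qquad\text{and}\qquad\|u-\eta_\ell*u\|_2\le Y\ell^{1/2}\quad\text{for all }\ell>0.\tag{4.1}$$
*Then for $0<\delta\le1$ and $1\le s<\infty$,*
$$\mu\{\lambda:W_u(\lambda)>\delta\}\le(Y/\delta)^{Cs}\,\|\pi_-\|_{3/2,s}^s.$$

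*Proof.* In Steps 1–3 we fix a centre $x_0$ and translate it to the origin. Write
$$\hat x=\frac x{|x|},\qquad u_{\rm rad}=u\cdot\hat x,\qquad u^\perp=u-u_{\rm rad}\hat x,\qquad\langle f\rangle_r=\frac1r\int_{B_r}f.$$

*Step 1: the tangential part controls $u$.* We claim that for $r>0$ and $0<\kappa\le1$,
$$\langle|u|^2\rangle_r\le2Y^2\kappa+C\kappa^{-8}\langle|u^\perp|^2\rangle_{2r}.\tag{4.2}$$
Since (4.1) is invariant under $u\mapsto ru(r\,\cdot)$, we may take $r=1$. Given $\psi\in C_c^\infty(B_2;\mathbb R^3)$, define
$$\zeta(x)=-\int_{|x|}^\infty\psi(\sigma\hat x)\cdot\hat x\,d\sigma.$$
The function $\zeta$ is bounded, is supported in $B_2$, and satisfies $|\nabla\zeta|\le C\|\psi\|_{C^1}|x|^{-1}$. Hence $\zeta\in H^1$ and $\int u\cdot\nabla\zeta=0$. The field $\psi-\nabla\zeta$ has no radial component, so
$$\Big|\int u\cdot\psi\Big|=\Big|\int u^\perp\cdot(\psi-\nabla\zeta)\Big|\le C\|\psi\|_{C^1}\|u^\perp\|_{L^2(B_2)}.$$
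Take $\psi=\eta_\kappa(y-\cdot)\,\mathbf e$ with $|y|<1$ and $|\mathbf e|=1$. This gives $|\eta_\kappa*u|\le C\kappa^{-4}\|u^\perp\|_{L^2(B_2)}$ on $B_1$. Together with (4.1), this proves (4.2).

*Step 2: the pressure identity.* Let $0<\rho<R$. We test the equation $\partial_i\partial_j(u_iu_j+\pi\delta_{ij})=0$ with the compactly supported $C^{1,1}$ function whose gradient is
$$\frac x{\max(|x|,\rho)}-\frac x{\max(|x|,R)}.$$
As in [18], this gives
$$\langle|u|^2+3\pi\rangle_\rho+\int_{B_R\setminus B_\rho}\frac{|u^\perp|^2+2\pi}{|x|}\,dx=\langle|u|^2+3\pi\rangle_R.$$
By Fubini's theorem,
$$\int_\rho^R\langle f\rangle_r\,\frac{dr}r=\langle f\rangle_\rho+\int_{B_R\setminus B_\rho}\frac f{|x|}\,dx-\langle f\rangle_R.$$
Taking $f=|u^\perp|^2+2\pi$, we can rewrite the identity as
$$\langle u_{\rm rad}^2+\pi\rangle_\rho+\int_\rho^R\langle|u^\perp|^2+2\pi\rangle_r\,\frac{dr}r=\langle u_{\rm rad}^2+\pi\rangle_R.\tag{4.3}$$

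*Step 3: small negative pressure forces small velocity.* Let $J\ge4$ and define
$$h(r)=\langle u_{\rm rad}^2+\pi_+\rangle_r,\qquad g(r)=\langle|u^\perp|^2+2\pi_+\rangle_r,$$
$$P(r)=\sup_{x\in\mathbb R^3}\frac1r\int_{B(x,r)}\pi_-,\qquad\mathcal P(\rho)=\int_\rho^{e^J\rho}P(r)\,\frac{dr}r.$$
The functions $P$ and $\mathcal P$ do not depend on the centre.

Both $|u|^2$ and $\pi$ have $L^{3/2,\infty}$ norm at most $CY^2$, so $h\le CY^2$. Since $rP(r)$ and $rg(r)$ are nondecreasing,
$$P(\rho)\le2\mathcal P(\rho),\qquad g(\rho)\le2\int_\rho^{e\rho}g\,\frac{dr}r.$$
Thus (4.3) implies, for $e\rho\le R\le e^J\rho$,
$$\frac12\langle|u|^2\rangle_\rho\le h(\rho)+\int_\rho^Rg\,\frac{dr}r\le h(R)+4\mathcal P(\rho).\tag{4.4}$$

Suppose that $\mathcal P(\rho)\le1$. Taking $R=e^J\rho$ in (4.4) gives $\int_\rho^{e^J\rho}g\,dr/r\le CY^2$. Hence there is an $R$ with $2R\in[e^2\rho,e^J\rho]$ and $g(2R)\le CY^2/J$. By (4.2),
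$$h(R)\le2Y^2\kappa+C\kappa^{-8}g(2R).$$
Applying (4.4) with this $R$, we obtain
$$\langle|u|^2\rangle_\rho\le4Y^2\kappa+C\kappa^{-8}Y^2J^{-1}+8\mathcal P(\rho).$$
Given $\varepsilon\in(0,1]$, choose $\kappa=\varepsilon/(16Y^2)$ and $J=CY^{18}\varepsilon^{-9}$ with $C$ large. Since the centre was arbitrary, we have shown that
$$\mathcal P(\rho)\le\frac\varepsilon{16}\quad\Longrightarrow\quad\sup_{x_0}\frac1\rho\int_{B(x_0,\rho)}|u|^2\le\varepsilon.\tag{4.5}$$

*Step 4: from scales to levels.* Let $C_0=\max(1,\|\eta\|_2)$ and $\varepsilon=\big(\delta/(8C_0Y^2)\big)^2$. To each scale $\rho$ associate the level $\lambda=2C_0\sqrt\varepsilon/\rho$. This correspondence preserves $\mu$.

If $\mathcal P(\rho)\le\varepsilon/16$, then (4.5) and the Cauchy–Schwarz inequality give $\|\eta_\rho*u\|_\infty\le\lambda/2$. By Chebyshev's inequality and (4.1),
$$W_u(\lambda)\le4\lambda\|u-\eta_\rho*u\|_2^2\le4\lambda Y^2\rho=\delta.$$
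Since $\mathcal P(\rho)=\int_0^JP(e^y\rho)\,dy$, we have $\|\mathcal P\|_{L^s(\mu)}\le J\|P\|_{L^s(\mu)}$. Consequently
$$\mu\{W_u>\delta\}\le\mu\{\mathcal P>\varepsilon/16\}\le(16J/\varepsilon)^s\,\|P\|_{L^s(\mu)}^s.$$
Finally, with $z=|B_r|$,
$$P(r)\le Cz^{-1/3}\int_0^z\pi_-^*(y)\,dy=C\int_0^1\beta^{-2/3}\,(\beta z)^{2/3}\pi_-^*(\beta z)\,d\beta.$$
Minkowski's inequality gives $\|P\|_{L^s(\mu)}\le C\|\pi_-\|_{3/2,s}$. Since $Y/\delta\ge2$, the quantity $CJ/\varepsilon$ is bounded by a universal power of $Y/\delta$. This proves the proposition. ∎

For solutions, the second hypothesis in (4.1) follows from the Type I bound by a standard estimate of the Duhamel term.

**Lemma 7.** *If $\|v(\sigma)\|_{3,\infty}\le X$ for $\sigma\in[t_1,t]\subset(0,T)$, then for all $\ell>0$,*
$$\|v(t)-\eta_\ell*v(t)\|_2\le C\big(\|v(t_1)\|_{\dot H^{1/2}}+X^2\big)\,\ell^{1/2}.$$

*Proof.* Let $\dot\Delta_j$ be the Littlewood–Paley projections. Their kernels have $L^{6/5}$ norm $C2^{j/2}$, so the weak Young inequality gives $\|\dot\Delta_j(v\otimes v)\|_2\le C2^{j/2}X^2$. By (3.8) and Plancherel's theorem,
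$$\|\dot\Delta_jv(t)\|_2\le C2^{-j/2}\|v(t_1)\|_{\dot H^{1/2}}+CX^2\int_0^\infty2^{3j/2}e^{-c4^j\sigma}\,d\sigma\le C2^{-j/2}\big(\|v(t_1)\|_{\dot H^{1/2}}+X^2\big).$$
Now use $|1-\hat\eta(\ell\xi)|\le C\min(1,\ell|\xi|)$ and $\sum_j\min(1,2^j\ell)\,2^{-j/2}\le C\ell^{1/2}$. ∎

## 5. Proof of Theorem 2

**(a)** Since $L^{3/2,s}\subset L^{3/2,\infty}$, hypothesis (P) holds for some $M$. Fix $t_1\in(0,T)$. By Theorem 1 and Lemma 7, the fields $v(t)$, $t\in[t_1,T)$, satisfy (4.1) with a common $Y$.

Proposition 6 gives $\mu\{W_{v(t)}>\delta\}\le A\delta^{-Cs}$ for $0<\delta\le1$, with $A$ independent of $t$. Also $W_{v(t)}\le Y^3$. Hence, for $m=Cs+1$, the quantity
$$\|v(t)\|_{3,3m}^{3m}=3m\int_0^{Y^3}\delta^{m-1}\,\mu\{W_{v(t)}>\delta\}\,d\delta$$
is bounded on $[t_1,T)$. By (F2), $v$ does not blow up at $T$.

**(b)** By scaling we may assume $t=1$ and $\|v_0\|_2\le M$. The energy inequality provides $t_1\in(0,\frac12)$ with $\|\nabla v(t_1)\|_2\le M$. Hence $\|v(t_1)\|_{\dot H^{1/2}}\le M$.

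By Sobolev's inequality and (1.2), $\|v\|_{3,\infty}\le CM^4$ on $[t_1,1]$. By Lemma 7, $u=v(1)$ satisfies (4.1) with $Y=CM^8$.

Put $S=\|u\|_\infty$. We may assume $S>1$. By (F3),
$$\log S\le\Gamma\big(1+\|u\|_3^3\big),\qquad\Gamma=\exp\exp(M^C).\tag{5.1}$$
We estimate $\|u\|_3^3=3\int_0^SW_u\,d\mu$. For $\lambda\le1$ we use $W_u(\lambda)\le\lambda\|u\|_2^2\le\lambda M^2$. On $(1,S)$ we separate the sets $\{W_u\le\delta\}$ and $\{W_u>\delta\}$. Proposition 6 then gives
$$\|u\|_3^3\le3M^2+3\delta\log S+3Y^3(Y/\delta)^{Cs}\,\|p_-(1)\|_{3/2,s}^s.$$
Choose $\delta=1/(6\Gamma)$, insert this bound into (5.1), and absorb the term $\frac12\log S$. We obtain
$$\log S\le2\Gamma\Big(1+3M^2+3Y^3(6\Gamma Y)^{Cs}\,\|p_-(1)\|_{3/2,s}^s\Big).$$
Since $M\ge2$ and $s\ge1$, this is the claimed estimate after enlarging $C$.

**(c)** Suppose first that (P) holds. Enlarge $M$ so that $M\ge2$ and $\|v_0\|_2\le M(T/2)^{1/4}$. Then (b) applies for all $t\in[T/2,T)$, and (F1) gives the logarithmic lower bound for $p_-$.

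For the general assertion, shift the initial time forward, so that $\|p(t)\|_{3/2,s}$ is locally bounded on $[0,T)$. Put $\Pi(t)=\sup_{\sigma\le t}\|p(\sigma)\|_{3/2,s}$. By (a), $\Pi(t)\to\infty$ as $t\uparrow T$. So for $t$ near $T$, part (b) applies with $M=C\,\Pi(t)^{1/2}$. With (F1), this gives
$$\log\frac1{T-t}\le\exp\exp\big(\Pi(t)^{C_1}\big)$$
for $t$ sufficiently near $T$, where $C_1$ is universal. Hence $\Pi(t)\ge(\log\log\log\frac1{T-t})^{1/C_1}$. This implies the assertion for any $c<1/C_1$. ∎

**Remark.** Part (a) extends to every Leray–Hopf solution that satisfies the strong energy inequality: if $p\in L^\infty(0,T;L^{3/2,s})$, the solution is smooth on $\mathbb R^3\times(0,T]$. Indeed, starting from almost every time, the solution coincides with a strong solution for as long as the latter exists. By (a), that strong solution cannot blow up at or before $T$.

## 6. Proof of Theorem 3

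We need a concentration lemma in which the *amount* of concentration is universal. Only its *location* depends on the size of the solution. The lemma is in the spirit of the local smoothing results in [12, 4], and we give a direct proof.

**Lemma 8.** *There are universal constants $\tau,\varepsilon\in(0,1)$ such that for every $A<\infty$ there is $R=R(A)$ with the following property. Let $(u,\pi)$ be a classical solution on $[0,\tau)$ with $\|u(0)\|_{3,\infty}\le A$ and*
$$\int_{B(k,2)}|u(0)|^2\le\varepsilon^2\qquad\text{for all }k\in\mathbb Z^3\text{ with }|k|\le R.\tag{6.1}$$
*Then $(0,\tau)$ is not a singular point of $u$.*

*Proof.* *Step 1: a global bound.* We use Calderón's splitting [8], as in [1, 16]. Let $f=\mathbb P\big(u(0)\mathbf 1_{\{|u(0)|\le1\}}\big)$. Then
$$\|f\|_{10/3}+\|f\|_4+\|u(0)-f\|_2\le C(A).$$
Put $U=e^{t\Delta}f$ and $w=u-U$. The energy identity for $w$ gives
$$\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int u_iU_j\,\partial_iw_j\le\big(\|U\|_\infty\|w\|_2+\|U\|_4^2\big)\|\nabla w\|_2.$$
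Since $\|U(t)\|_\infty^2\le C(A)t^{-3/4}$, Gronwall's lemma bounds $w$ in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, and hence in $L^{10/3}_{t,x}$. Therefore
$$\int_0^\tau\!\!\int_{\mathbb R^3}|u|^{10/3}\le C(A).\tag{6.2}$$

*Step 2: local estimates.* The balls $B(k,1)$, $k\in\mathbb Z^3$, cover $\mathbb R^3$ with bounded overlap. For $0\le t\le\tau$, put
$$a_k(t)=\|u\|_{L^3(B(k,1)\times(0,t))},\qquad b_k(t)^2=\sum_{j\in\mathbb Z^3}(1+|j-k|)^{-4}\,a_j(t)^2.$$
Then $\|u\|_{L^3(B(k,4)\times(0,t))}\le Cb_k(t)$.

Write $\pi=\mathcal R_i\mathcal R_j(u_iu_j\mathbf 1_{B(k,4)})+\pi_{\rm far}$, and let $c_k(t)=\pi_{\rm far}(k,t)$. On $B(k,2)$,
$$|\pi_{\rm far}-c_k|\le C\int_{|y-k|\ge4}\frac{|u(y)|^2}{|y-k|^4}\,dy\le C\sum_j(1+|j-k|)^{-4}\,\|u\|^2_{L^3(B(j,1))}.$$
The Calderón–Zygmund theorem and Minkowski's inequality give
$$\|\pi-c_k\|_{L^{3/2}(B(k,2)\times(0,t))}\le Cb_k(t)^2.\tag{6.3}$$

Apply the local energy identity with a time-independent cutoff that is supported in $B(k,2)$ and equals $1$ on $B(k,1)$. For $|k|\le R$, Sobolev's inequality, (6.1), (6.3) and Hölder's inequality give
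$$a_k(t)^2\le C\Big(\sup_{\sigma<t}\int_{B(k,1)}|u(\sigma)|^2+\int_0^t\!\!\int_{B(k,1)}|\nabla u|^2\Big)\le C\big(\varepsilon^2+\tau^{1/3}b_k(t)^2+b_k(t)^3\big).\tag{6.4}$$

*Step 3: a shell on which the solution is small.* Let $\gamma>0$ be a universal constant, chosen in Step 4. By (6.2), $\sum_ja_j(\tau)^{10/3}\le C(A)$. So there is an integer $n=n(A)$ such that at most $n$ indices satisfy $a_j(\tau)>\gamma$. There is also $\ell=\ell(A)\ge1$ such that
$$\Big(\sup_ja_j(\tau)^2\Big)\sum_{|j|>\ell}(1+|j|)^{-4}\le\gamma^2.$$
Set $R=n\ell$. By the pigeonhole principle there is $\rho\in\{0,\ell,\dots,n\ell\}$ such that $a_j(\tau)\le\gamma$ whenever $\rho<|j|\le\rho+\ell$.

*Step 4: a continuity argument inside the shell.* The function $\alpha(t)=\max_{|k|\le\rho}a_k(t)$ is continuous on $[0,\tau]$, and $\alpha(0)=0$.

Suppose that $\alpha(t)\le\gamma$, and let $|k|\le\rho$. Then $a_j(t)\le\gamma$ for $|j|\le\rho+\ell$, and every other index satisfies $|j-k|>\ell$. Hence $b_k(t)\le C\gamma$ with $C$ universal. By (6.4),
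$$\alpha(t)^2\le C_2\big(\varepsilon^2+\tau^{1/3}\gamma^2+\gamma^3\big),$$
where $C_2$ is universal. Choose $\tau$, then $\gamma$, then $\varepsilon$, small enough that the right side is at most $\gamma^2/2$. By continuity, $\alpha(\tau)\le\gamma$, and so $b_0(\tau)\le C\gamma$. With (6.3), this gives
$$\frac1\tau\int_0^\tau\!\!\int_{B(0,\sqrt\tau)}\big(|u|^3+|\pi-c_0|^{3/2}\big)\le\frac{C\gamma^3}\tau.$$
When choosing $\gamma$, we also require $C\gamma^3/\tau\le\varepsilon_*$. Then (F4), applied to $(u,\pi-c_0)$, completes the proof. ∎

*Proof of Theorem 3.* Under either hypothesis we have $N<\infty$, by Theorem 1. Choose $t_n\uparrow T$ with $\|v(t_n)\|_{3,\infty}\to N$, and let $A=\sup_n\|v(t_n)\|_{3,\infty}$. Take $\tau,\varepsilon$ and $R=R(A)$ from Lemma 8, and set
$$r_n=\sqrt{(T-t_n)/\tau},\qquad\lambda_n=\frac\varepsilon{10\,r_n}.$$

Let $x_1,\dots,x_m$ be distinct points of $\Sigma$. Each rescaled solution
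$$u(y,\sigma)=r_n\,v(x_i+r_ny,\ t_n+r_n^2\sigma)$$
is singular at $(0,\tau)$, so it violates (6.1). Hence there is a ball $B_{i,n}\subset B(x_i,(R+2)r_n)$ of radius $2r_n$ with
$$\int_{B_{i,n}}|v(t_n)|^2>\varepsilon^2r_n.$$
Since $R$ is fixed and $r_n\to0$, these $m$ balls are disjoint for large $n$. Also $\lambda_n^2|B_{i,n}|\le\frac12\varepsilon^2r_n$. Therefore, for large $n$,
$$\frac m2\,\varepsilon^2r_n\le\int_{\{|v(t_n)|>\lambda_n\}}|v(t_n)|^2\le\frac3{\lambda_n}\,\sup_{\lambda\ge\lambda_n}W_{v(t_n)}(\lambda).$$
It follows that
$$m\le60\,\varepsilon^{-3}\,\liminf_{n\to\infty}\ \sup_{\lambda\ge\lambda_n}W_{v(t_n)}(\lambda).$$
The right side is at most $60\,\varepsilon^{-3}N^3$. Under (P) it is at most $CM^{12}$, by (1.3) and because $\lambda_n\to\infty$. ∎
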